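\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Aut}{\mathrm{Aut}}

\title{Mixing and rigidity along asymptotically independent sequences via circle rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of the following theorem of R.~Zelada. If $\phi_1,\dots,\phi_N:\N\to\Z$ are asymptotically linearly independent and $\lambda_1,\dots,\lambda_N\in[0,1]$, then a generic invertible Lebesgue measure preserving transformation $T$ of $[0,1]$ admits an increasing sequence $(n_k)_{k\in\N}$ along which
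$$\mu(A\cap T^{-\phi_j(n_k)}B)\longrightarrow(1-\lambda_j)\mu(A\cap B)+\lambda_j\mu(A)\mu(B)$$
for all $j$ and all measurable $A,B$. The proof views a cyclic permutation of dyadic intervals as a rotation of finitely many circles and changes each angle slightly. It needs neither Gaussian systems nor spectral measures.

\medskip
\noindent\emph{Keywords:} Ergodic theory, generic transformation, rigidity sequence, circle rotation.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Throughout, $\mu$ is Lebesgue measure on the Borel $\sigma$-algebra $\mathcal B$ of $[0,1]$, and $\Aut=\Aut([0,1],\mathcal B,\mu)$ is the group of invertible $\mu$-preserving transformations, taken modulo null sets. It carries the weak topology, in which $T_n\to T$ means that $f\circ T_n\to f\circ T$ in $L^2(\mu)$ for every $f\in L^2(\mu)$.

Fix $\lambda\in[0,1]$. By a theorem of St\"epin \cite[Theorem 2]{St}, a generic $T\in\Aut$ has an increasing sequence $(n_k)_{k\in\N}$ in $\N=\{1,2,\dots\}$ with
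$$\lim_{k\to\infty}\mu(A\cap T^{-n_k}B)=(1-\lambda)\mu(A\cap B)+\lambda\mu(A)\mu(B),\qquad A,B\in\mathcal B.$$
The extreme cases are rigidity ($\lambda=0$) and mixing ($\lambda=1$) along $(n_k)_{k\in\N}$. One may try to prescribe such limits along several sequences $\phi_1(n_k),\dots,\phi_N(n_k)$ at once. This calls for some hypothesis, since rigidity along $n_k$ forces rigidity along $2n_k$. The work of Bergelson, Kasjan, and Lema\'nczyk \cite[Corollary F]{BKL} shows that rigidity and mixing can be assigned freely to linearly independent integer polynomials vanishing at $0$.

Zelada extended both results. Call $\phi_1,\dots,\phi_N:\N\to\Z$ \textbf{asymptotically (linearly) independent} if $|a_1\phi_1(n)+\dots+a_N\phi_N(n)|\to\infty$ as $n\to\infty$ whenever the integers $a_1,\dots,a_N$ are not all zero. The main theorem of \cite{Z1} reads as follows.

\begin{thm}[{\cite[Theorem 1.2]{Z1}}]\label{thm:main}
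Suppose that $\phi_1,\dots,\phi_N:\N\to\Z$ are asymptotically independent and that $\lambda_1,\dots,\lambda_N\in[0,1]$. Let $\mathcal O$ consist of those $T\in\Aut$ for which some strictly increasing sequence $(n_k)_{k\in\N}$ in $\N$ satisfies
\begin{equation}\label{eq:main}
\lim_{k\to\infty}\mu(A\cap T^{-\phi_j(n_k)}B)=(1-\lambda_j)\mu(A\cap B)+\lambda_j\mu(A)\mu(B)
\end{equation}
for all $j\in\{1,\dots,N\}$ and all $A,B\in\mathcal B$. Then $\mathcal O$ is a dense $G_\delta$ subset of $\Aut$.
\end{thm}

The proof in \cite{Z1} first produces $2^N$ transformations, one for each pattern of mixing and rigidity. This takes an almost everywhere equidistribution lemma, an infinite inductive construction of continuous spectral measures, and the theory of Gaussian systems. The transformations are then moved into a given open set by Halmos's conjugacy lemma and interpolated. A later theorem \cite[Theorem 1.5]{Z2} also covers dependent families, which we do not consider here. Its proof starts from the same equidistribution lemma and a similar construction of measures.

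Our proof of Theorem \ref{thm:main} omits the construction of these examples altogether. Baire's theorem only asks for a transformation that behaves correctly on one finite partition and for one large $n$, and a finite union of circle rotations can do that. The statement we need is the next proposition. In it, $\mathcal D_m$ is the finite family of all unions of dyadic intervals of rank $m$; the terminology is recalled in Section \ref{sec:background}.

\begin{prop}\label{prop:key}
Let $\phi_1,\dots,\phi_N$ and $\lambda_1,\dots,\lambda_N$ be as in Theorem \ref{thm:main}, and let $R$ be a cyclic permutation of rank $m$. There is a sequence $(T_n)_{n\in\N}$ in $\Aut$ such that
\begin{enumerate}
\item[(i)] $T_n\to R$;
\item[(ii)] for all $j\in\{1,\dots,N\}$ and all $A,B\in\mathcal D_m$,
$$\lim_{n\to\infty}\mu(A\cap T_n^{-\phi_j(n)}B)=(1-\lambda_j)\mu(A\cap B)+\lambda_j\mu(A)\mu(B).$$
\end{enumerate}
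\end{prop}

The idea is already visible when $\phi_1(n)=n$, $\phi_2(n)=n^2$, $\lambda_1=0$, and $\lambda_2=1$. Put $q=2^m$ and picture $R$ as the rotation by $1/q$ of $q$ circles of equal mass, labelled $s=0,\dots,q-1$. Take a large multiple $n$ of $q$, and let $T_n$ turn circle $s$ by
$$\frac1q+\frac{s}{qn^2}.$$
Then $T_n$ is close to $R$ and $T_n^{n}$ is close to the identity. The power $T_n^{n^2}$ turns circle $s$ by $s/q$, so it spreads each dyadic interval of rank $m$ evenly over all of them. For general sequences, the angles come from a version of Kronecker's theorem.

Since Proposition \ref{prop:key} holds along all $n$, the same argument handles several transformations at once.

\begin{cor}\label{cor:common}
Let $\phi_1,\dots,\phi_N$ be asymptotically independent and let $\Lambda\subseteq[0,1]^N$ be finite. There are weakly mixing transformations $T_{\vec\lambda}\in\Aut$, $\vec\lambda=(\lambda_1,\dots,\lambda_N)\in\Lambda$, and a single strictly increasing sequence $(n_k)_{k\in\N}$ along which each $T_{\vec\lambda}$ satisfies \eqref{eq:main} for all $j$ and all $A,B\in\mathcal B$.
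\end{cor}

The case $\Lambda=\{0,1\}^N$ is the existence theorem \cite[Theorem 1.6]{Z1}, for which the Gaussian systems were built and which was recently applied in \cite{KSZ}. It is thus a by-product of our proof rather than a step in it.

\begin{rem}
Several ingredients are borrowed. The Baire category argument goes back to Halmos \cite{H44,H56} and is arranged much as in \cite[Section 5]{Z1}. Cutting every dyadic interval in fixed proportions, and acting differently on the pieces, is St\"epin's interpolation device \cite{St} as used in \cite{Z1}. Perturbing a rational rotation is familiar from Anosov and Katok \cite{AK}. Lemma \ref{lem:angles} is proved by Weyl's method \cite{W}, and angles $\alpha$ with prescribed multiples $\phi_j(n)\alpha$ also enter the spectral measures in \cite[Theorem 4.2]{Z1}. What we add is the observation that finitely many such angles, used directly as rotation numbers near $1/q$, already prove the theorem.
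\end{rem}

Section \ref{sec:background} recalls two textbook facts about $\Aut$. Proposition \ref{prop:key} is proved in Section \ref{sec:key} and Theorem \ref{thm:main} in Section \ref{sec:main}. Corollary \ref{cor:common} is deduced in Section \ref{sec:common}.

\section{Background on $\Aut([0,1],\mathcal B,\mu)$}\label{sec:background}

The first fact is that $\Aut$ is a Polish group (see \cite{H56} or \cite[Section 1]{K}). Hence Baire's theorem applies to it, and $T\mapsto\mu(A\cap T^{-k}B)$ is continuous for all $k\in\Z$ and $A,B\in\mathcal B$.

The \textbf{dyadic intervals of rank $m$} are the intervals $[r2^{-m},(r+1)2^{-m})$, $0\le r<2^m$. The families $\mathcal D_m$ of their unions increase with $m$, and every Borel set can be approximated in measure by members of $\bigcup_m\mathcal D_m$. A \textbf{cyclic permutation of rank $m$} is an element of $\Aut$ that permutes these $2^m$ intervals in a single cycle and acts on each of them by a translation. The second fact is Halmos's weak approximation theorem.

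\begin{thm}[{\cite[p.~65]{H56}}]\label{thm:halmos}
Every non-empty open subset of $\Aut$ contains cyclic permutations of arbitrarily large rank.
\end{thm}

\section{The proof of Proposition \ref{prop:key}}\label{sec:key}

We write $\T=\R/\Z$ and equip every torus with its Haar probability measure. We begin with the choice of angles.

\begin{lem}\label{lem:angles}
Let $\phi_1,\dots,\phi_N$ be asymptotically independent. For every $t=(t_0,\dots,t_N)\in\T^{N+1}$ there is a sequence $(\alpha_n)_{n\in\N}$ in $\T$ with $\alpha_n\to t_0$ and $\phi_j(n)\alpha_n\to t_j$ for $j=1,\dots,N$.
\end{lem}

\begin{proof}
Put $\Phi_n(\alpha)=(\alpha,\phi_1(n)\alpha,\dots,\phi_N(n)\alpha)$. If $(a_0,\dots,a_N)\in\Z^{N+1}$ is non-zero, then by asymptotic independence the integer $a_0+\sum_{j=1}^Na_j\phi_j(n)$ is non-zero for all large $n$. Therefore
$$\lim_{n\to\infty}\int_\T f(\Phi_n(\alpha))\,d\alpha=\int_{\T^{N+1}}f(y)\,dy$$
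holds for every character $f$ of $\T^{N+1}$, and by uniform approximation for every continuous $f$. Given $\epsilon>0$, take $f(y)=\max\{0,\epsilon-\operatorname{dist}(y,t)\}$. Its integral is positive, so $\Phi_n(\T)$ comes within $\epsilon$ of $t$ for all large $n$. It now suffices to let $\alpha_n$ minimize $\operatorname{dist}(\Phi_n(\alpha),t)$ over $\alpha\in\T$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $q=2^m$, let $C=\{0,\frac1q,\dots,\frac{q-1}q\}\subseteq\T$, and let $u$ be the uniform probability measure on $C$. Define a probability measure on the finite set $C^N$ by
$$p=\bigotimes_{j=1}^N\big((1-\lambda_j)\delta_0+\lambda_ju\big),$$
and let $\Omega=\{\omega\in C^N\,|\,p(\omega)>0\}$. Give $\T\times\Omega$ the product of Haar measure and $p$.

We first identify $[0,1)$ with $\T\times\Omega$. Cut $I=[0,\frac1q)$ into half-open intervals $J_\omega$, $\omega\in\Omega$, of lengths $p(\omega)/q$. The intervals $R^rJ_\omega$, where $0\le r<q$ and $\omega\in\Omega$, partition $[0,1)$. Map $R^rJ_\omega$ onto $[\frac rq,\frac{r+1}q)\times\{\omega\}$ by the increasing affine bijection. These two sets have the same measure, so we obtain an isomorphism of probability spaces. It takes the dyadic interval $R^rI$ to $[\frac rq,\frac{r+1}q)\times\Omega$. Since $R$ translates each $R^rJ_\omega$ onto the next one, and $R^qJ_\omega=J_\omega$, in the new coordinates
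$$R(x,\omega)=(x+\tfrac1q,\omega).$$

For each $\omega=(\omega_1,\dots,\omega_N)\in\Omega$, Lemma \ref{lem:angles} provides angles $\alpha_{n,\omega}\in\T$ such that, as $n\to\infty$,
\begin{equation}\label{eq:angles}
\alpha_{n,\omega}\to\tfrac1q\qquad\text{and}\qquad\phi_j(n)\alpha_{n,\omega}\to\omega_j,\quad j=1,\dots,N.
\end{equation}
Define $T_n\in\Aut$ by
$$T_n(x,\omega)=(x+\alpha_{n,\omega},\omega).$$

\underline{(i)}: Translation is continuous in $L^2(\T)$ and $\Omega$ is finite, so the first limit in \eqref{eq:angles} gives $T_n\to R$.

\medskip
\underline{(ii)}: Sets $A,B\in\mathcal D_m$ have the form $A'\times\Omega$ and $B'\times\Omega$, where $A'$ and $B'$ are unions of arcs $[\frac rq,\frac{r+1}q)$. Let $c(t)$ be the measure of $A'\cap(B'-t)$. The function $c$ is continuous on $\T$, so \eqref{eq:angles} gives
$$\mu(A\cap T_n^{-\phi_j(n)}B)=\sum_{\omega\in\Omega}p(\omega)\,c\big(\phi_j(n)\alpha_{n,\omega}\big)
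\longrightarrow\sum_{\omega\in\Omega}p(\omega)\,c(\omega_j)=(1-\lambda_j)c(0)+\frac{\lambda_j}q\sum_{t\in C}c(t).$$
Here $c(0)=\mu(A\cap B)$. Moreover $B'$ consists of $q\mu(B)$ arcs, so its translates $B'-t$, $t\in C$, cover every point of $\T$ exactly $q\mu(B)$ times. Thus $\frac1q\sum_{t\in C}c(t)=\mu(A)\mu(B)$, which proves (ii).
\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $T\in\Aut$ and $n,\ell\in\N$ put
$$e_\ell(T,n)=\max_{1\le j\le N}\ \max_{A,B\in\mathcal D_\ell}\big|\mu(A\cap T^{-\phi_j(n)}B)-(1-\lambda_j)\mu(A\cap B)-\lambda_j\mu(A)\mu(B)\big|.$$
This is continuous in $T$, so the sets
$$U_\ell=\{T\in\Aut\,|\,e_\ell(T,n)<1/\ell\text{ for some }n\ge\ell\}$$
are open. By Baire's theorem it is enough to show that (i) each $U_\ell$ is dense and (ii) $\mathcal O=\bigcap_{\ell\in\N}U_\ell$.

\medskip
\underline{(i)}: Let $V\subseteq\Aut$ be non-empty and open. By Theorem \ref{thm:halmos}, $V$ contains a cyclic permutation $R$ of some rank $m\ge\ell$. Take $(T_n)_{n\in\N}$ from Proposition \ref{prop:key}. As $\mathcal D_\ell$ is a finite subfamily of $\mathcal D_m$,
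\begin{equation}\label{eq:alln}
T_n\in V\quad\text{and}\quad e_\ell(T_n,n)<1/\ell\qquad\text{for all large }n.
\end{equation}
In particular, $V$ meets $U_\ell$.

\medskip
\underline{(ii)}: If $T\in\mathcal O$, then $e_\ell(T,n_k)\to0$ for each fixed $\ell$, so $T$ lies in every $U_\ell$. Conversely, let $T$ lie in every $U_\ell$, and choose $n_\ell\ge\ell$ with $e_\ell(T,n_\ell)<1/\ell$. Along a strictly increasing subsequence of $(n_\ell)_{\ell\in\N}$, formula \eqref{eq:main} holds for all $j$ and all $A,B\in\bigcup_m\mathcal D_m$. Replacing $A,B$ by $\tilde A,\tilde B$ changes the right side of \eqref{eq:main}, and each term of the sequence on its left side, by at most $\mu(A\triangle\tilde A)+\mu(B\triangle\tilde B)$. Hence \eqref{eq:main} extends to all $A,B\in\mathcal B$, and $T\in\mathcal O$.
\end{proof}

\section{Families of transformations sharing one sequence}\label{sec:common}

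For this last section we need one more theorem of Halmos \cite{H44}: the weakly mixing transformations form a dense $G_\delta$ subset $\mathcal W$ of $\Aut$.

\begin{proof}[Proof of Corollary \ref{cor:common}]
Write $e^{\vec\lambda}_\ell$ for the function $e_\ell$ associated with $\vec\lambda\in\Lambda$. In the Polish space $\Aut^\Lambda$, consider the open sets
$$U^\Lambda_\ell=\big\{(T_{\vec\lambda})_{\vec\lambda\in\Lambda}\,\big|\,\exists n\ge\ell\ \ \forall\vec\lambda\in\Lambda,\ \ e_\ell^{\vec\lambda}(T_{\vec\lambda},n)<1/\ell\big\}.$$
Given non-empty open sets $V_{\vec\lambda}\subseteq\Aut$, apply \eqref{eq:alln} to each of them with the corresponding $\vec\lambda$. Since $\Lambda$ is finite, one $n\ge\ell$ serves for all $\vec\lambda$. So $U_\ell^\Lambda$ meets $\prod_{\vec\lambda}V_{\vec\lambda}$ and is dense.

By Baire's theorem there is a family $(T_{\vec\lambda})_{\vec\lambda\in\Lambda}$ in $\mathcal W^\Lambda\cap\bigcap_\ell U^\Lambda_\ell$. Part (ii) of the preceding proof now applies to each $T_{\vec\lambda}$ with the same integers $n_\ell$, and gives \eqref{eq:main} along a common sequence.
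\end{proof}

\end{document}
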